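# Linear mode connectivity at polynomial width via a kernel perspective

Claude

*Autonomous unpublished manuscript*

## Abstract

Entezari et al. conjectured that wide networks trained by stochastic gradient descent can be joined by straight lines of low loss, once their hidden neurons are suitably permuted. Existing proofs match similar neurons, which in general takes a width exponential in the input dimension. We settle the conjecture for ReLU networks in the lazy regime, where the weights stay near their Gaussian initialization. We treat a permutation as a quadrature rule for an integral form, and bound its error by the degree of freedom of the kernel of the last hidden layer. At every fixed depth, polynomially many trained networks can be connected simultaneously, at a width polynomial in the sample size. With two or more hidden layers the same holds for the population loss: for fixed accuracy, training radius and number of networks, a width polynomial in the input dimension suffices. In contrast, the original form of the conjecture, which places almost all solutions in one basin, is false in this regime. For ten classes, every way of relabeling neurons leaves a barrier that diverges with the width.

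## 1 Introduction

Two networks trained from independent initializations often predict equally well, while their average in weight space predicts poorly. The increase of the loss along the segment between them is called the *barrier* (Frankle et al., 2020). Entezari et al. (2022) conjectured that, for wide networks, the barrier is only an artifact of the numbering of hidden neurons. This conjecture has become a basis for methods that merge trained models (Ainsworth et al., 2023).

The conjecture has two forms (Sharma et al., 2024). The *finite form* asks whether two, or finitely many, independently trained networks can be permuted so that all barriers between them are small. This is what experiments test. The *single-basin form*, which is the original statement, asks for one rule that permutes almost every solution so that the barrier between any two of them is small.

The general positive results known to us pair each neuron with a nearly identical neuron of the other network. Such a pairing suffers from the curse of dimensionality. For one hidden layer at initialization, it gives an error of order $m^{-1/(2d_x+4)}$ at width $m$ and input dimension $d_x$ (Entezari et al., 2022). For deep networks with independent weights, it requires each layer to be exponentially wider than the previous one (Ferbach et al., 2024).

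In this paper we show that matching is unnecessary. We use the viewpoint of Suzuki (2017): a layer is a finite approximation of an integral form, the integral form defines a reproducing kernel Hilbert space (RKHS), and the necessary width is governed by the degree of freedom of the kernel. We apply it to the effect of exchanging two neurons. Each exchange leaves the endpoints of the segment unchanged and perturbs the output in between. These perturbations are random features of an explicit kernel, so a choice of exchanges is a quadrature rule with weights $\pm1$. We show that the function that removes the barrier is close to the RKHS of this kernel, and that the quadrature can reproduce it.

We obtain (i) the finite form for the training loss at polynomial width, (ii) the finite form for the population loss under a condition on the degree of freedom, and (iii) a refutation of the single-basin form. All three concern the lazy regime defined in Section 2. We make no claim about training that moves the weights by an amount comparable to their initial size. Table 1 summarizes the results.

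**Table 1.** Width sufficient for error $\epsilon$. Here $K$ is the number of networks, $R$ the distance from initialization, $n$ the sample size and $\delta$ the separation of the inputs.

| | Setting | Width |
|---|---|---|
| Entezari et al. (2022) | one hidden layer, untrained | $\tilde O(\epsilon^{-(2d_x+4)})$ |
| Ferbach et al. (2024) | deep, independent weights | exponential in the previous width |
| Theorem 2 | any fixed depth, trained, training loss | $\mathrm{poly}(n,K,R,1/\delta,1/\epsilon)$ |
| Corollary 1 | two or more hidden layers, trained, population loss | $\mathrm{poly}(d_x)$ for fixed $\epsilon,K,R$ |
| Theorem 4 | single-basin form, ten classes | none: the barrier is $\Omega(m^{1/18})$ |

## 2 Integral representation of a permutation

Let $\eta(t)=\sqrt2\max\{t,0\}$. A network of depth $L\ge2$ and width $m$ has weights $\mathbf W=(W_1,\dots,W_L)$. On a unit vector $x\in\mathbb R^{d_x}$ it computes
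$$h_0=x,\qquad z_\ell=W_\ell h_{\ell-1},\qquad h_\ell=m^{-1/2}\eta(z_\ell)\in\mathbb R^m,\qquad f_{\mathbf W}(x)=z_L\in\mathbb R^{d_y}.$$
We assume $d_x\le m$ and regard $L$ and $d_y$ as fixed. Unless stated otherwise, constants $C,c>0$ depend only on these two. Let $\|\mathbf W\|$ be the Euclidean norm of all the entries, and put $\Lambda=m^{1/400}$.

**Assumption 1.** The initial weights $\mathbf V^1,\dots,\mathbf V^K$ have independent $N(0,1)$ entries, and $1\le K,R\le\Lambda$. A tuple $\mathbf W^1,\dots,\mathbf W^K$ is called *admissible* if $\|\mathbf W^r-\mathbf V^r\|\le R$ for all $r$.

Up to a rescaling of the layers, which commutes with interpolation, this is the usual Gaussian initialization. Our results hold for all admissible tuples, so the training algorithm is arbitrary. For example, stochastic gradient descent (SGD) on the cross-entropy moves the weights by at most $C$ times the sum of its step sizes (Remark 1 in Appendix A). In closely related models, a radius polynomial in the sample size and the inverse separation is known to suffice for convergence (Du et al., 2019; Allen-Zhu et al., 2019).

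Let $P$ be the input distribution, empirical or population, and let $\|f\|_P^2=\int\|f(x)\|^2\mathrm dP$. For the average loss $\mathcal L$, define
$$\mathrm{Bar}(\mathbf W,\mathbf W')=\max_{0\le t\le1}\big[\mathcal L((1-t)\mathbf W+t\mathbf W')-(1-t)\mathcal L(\mathbf W)-t\mathcal L(\mathbf W')\big],$$
$$\mathrm{Dev}(\mathbf W,\mathbf W')=\max_{0\le t\le1}\big\|f_{(1-t)\mathbf W+t\mathbf W'}-(1-t)f_{\mathbf W}-tf_{\mathbf W'}\big\|_P .$$
If the loss is convex and Lipschitz in the output, then $\mathrm{Bar}$ is at most the Lipschitz constant times $\mathrm{Dev}$. For the cross-entropy, $\mathrm{Bar}\le\sqrt2\,\mathrm{Dev}$.

Scale invariance of $\eta$ turns the segment into a rotation. For $\theta\in[0,\pi/2]$ and $t=\sin\theta/(\cos\theta+\sin\theta)$,
$$f_{(1-t)\mathbf W+t\mathbf W'}=(\cos\theta+\sin\theta)^{-L}f_{\cos\theta\,\mathbf W+\sin\theta\,\mathbf W'}.$$
We therefore want the rotated network to compute
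$$f^\star(\theta)=(\cos\theta+\sin\theta)^{L-1}(\cos\theta\,f_{\mathbf W}+\sin\theta\,f_{\mathbf W'}).$$

We permute only the last hidden layer. Group its neurons into pairs $\{2b-1,2b\}$ for $b\le M=\lfloor m/2\rfloor$. For $\sigma\in\{\pm1\}^M$, let $\sigma\mathbf W$ be the network in which the pairs with $\sigma_b=-1$ are exchanged. Let $\mathbf W^*$ be the one in which all pairs are exchanged.

Write $w_j$ for the rows of $W_{L-1}$ and $a_{yj}$ for the entries of $W_L$, with primes for $\mathbf W'$. Let $h(\theta,x)$ be the vector $h_{L-2}$ of the rotated network, which does not depend on the exchanges. For $\zeta=(\theta,x,y)$, where $y$ indexes the outputs, put
$$G_{jl}(\zeta)=(\cos\theta\,a_{yj}+\sin\theta\,a'_{yl})\,\eta\big(\langle\cos\theta\,w_j+\sin\theta\,w'_l,\ h(\theta,x)\rangle\big).$$
The *swap feature* of the pair $\{j,l\}=\{2b-1,2b\}$ is $\Delta_b=\frac12(G_{jj}+G_{ll}-G_{jl}-G_{lj})$. We write $\Delta_b(\theta)$ for this function of $(x,y)$. Then
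$$f_{\cos\theta\,\sigma\mathbf W+\sin\theta\,\sigma'\mathbf W'}=\bar f(\theta)+m^{-1/2}\sum_{b}\sigma_b\sigma'_b\Delta_b(\theta),$$
where $\bar f(\theta)$ is the average of the outputs of $\cos\theta\,\mathbf W+\sin\theta\,\mathbf W'$ and $\cos\theta\,\mathbf W+\sin\theta\,\mathbf W'^*$. Define the *correction* $g=f^\star-\bar f$. It vanishes at $\theta=0$ and $\theta=\pi/2$, and
$$\mathrm{Dev}(\sigma\mathbf W,\sigma'\mathbf W')\le\max_\theta\Big\|m^{-1/2}\sum_b\sigma_b\sigma'_b\Delta_b(\theta)-g(\theta)\Big\|_P.\tag{1}$$
For the networks $\mathbf W^r,\mathbf W^s$ we write $\Delta_b^{rs}$ and $g^{rs}$.

The swap features have an explicit limiting kernel. For standard Gaussians $Z,Z'$ with correlation $\rho$, let
$$\kappa(\rho)=\mathrm E[\eta(Z)\eta(Z')]=\tfrac1\pi\big(\sqrt{1-\rho^2}+(\pi-\arccos\rho)\rho\big)=\sum_{q\ge0}\kappa_q\rho^q$$
(Cho and Saul, 2009). This function is increasing, convex and 1-Lipschitz, with $\kappa(-1)=0$, $\kappa(1)=1$ and $\kappa(\rho)\ge\rho$. We have $\kappa_0=1/\pi$ and $\kappa_1=1/2$. Since $\kappa''(\rho)=1/(\pi\sqrt{1-\rho^2})$, all $\kappa_q$ are nonnegative, and $\kappa_q\ge cq^{-5/2}$ for even $q\ge2$.

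The kernels of the layers along the rotation are
$$\Gamma_0(\tau,\rho)=\rho,\qquad\Gamma_\ell(\tau,\rho)=\kappa\big(\cos\tau\cdot\Gamma_{\ell-1}(\tau,\rho)\big),$$
evaluated at $\tau=\theta-\theta'$ and $\rho=\langle x,x'\rangle$. Put $\Gamma=\Gamma_{L-2}(\tau,\rho)$, $\mathsf c=\cos\theta\cos\theta'$ and $\mathsf s=\sin\theta\sin\theta'$. The *swap kernel* is
$$\mathsf k(\zeta,\zeta')=\mathbf 1\{y=y'\}\big[(\mathsf c+\mathsf s)\kappa((\mathsf c+\mathsf s)\Gamma)-\mathsf c\,\kappa(\mathsf c\Gamma)-\mathsf s\,\kappa(\mathsf s\Gamma)\big]=\sum_q\kappa_q\mathsf k_q(\zeta,\zeta'),\tag{2}$$
where
$$\mathsf k_q=\mathbf 1\{y=y'\}\,\Gamma^q\big[(\mathsf c+\mathsf s)^{q+1}-\mathsf c^{q+1}-\mathsf s^{q+1}\big].$$
Each $\mathsf k_q$ is positive semidefinite, by the binomial theorem and the Schur product theorem. Let $\mathcal H$ be the RKHS of $\mathsf k$. Its elements are the integral forms $\mathrm E[\beta\Delta]$, where $\Delta$ is a swap feature of the infinitely wide network and $\beta$ is square integrable.

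## 3 Finite approximation of the integral form

A permutation has to reproduce an integral form with $M$ nodes and with weights $\pm1$. For a positive trace-class operator $S$, define the *degree of freedom*
$$N_S(\lambda)=\mathrm{Tr}[S(S+\lambda)^{-1}].$$
Let $T$ be the integral operator on $L_2(P)$ of the kernel $\Gamma_{L-1}(0,\langle x,x'\rangle)$ of the last hidden layer. Its trace is one. Write $N=N_T$, and fix $\lambda=m^{-1/10}$.

We say that an event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(m^{-k})$ for every $k$, uniformly in the remaining parameters.

**Theorem 1 (Approximation by a permutation).** Under Assumption 1, the following holds w.o.p. for all admissible tuples and all $\epsilon>0$. Suppose that for each $r<s$ there is $\tilde g^{rs}\in\mathcal H$ with
$$\|\tilde g^{rs}\|_{\mathcal H}\le m^{1/6},\qquad\max_\theta\|g^{rs}(\theta)-\tilde g^{rs}(\theta)\|_P\le\epsilon .$$
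Then there are $\sigma^1,\dots,\sigma^K\in\{\pm1\}^M$ such that
$$\max_{r<s}\mathrm{Dev}(\sigma^r\mathbf W^r,\sigma^s\mathbf W^s)\le\epsilon+CK\sqrt{\lambda N(\lambda)}+Cm^{-1/30}.$$

The proof is in Appendix B. A small bias in the signs is enough to produce $\tilde g^{rs}$, because the sum in (1) has $M$ terms and is divided only by $\sqrt m$. Independent signs with that bias would leave noise of order one. We choose them jointly, so that the noise is suppressed in the directions whose eigenvalue exceeds $\lambda$. The variance that remains is of order $\lambda N(\lambda)$.

## 4 Barrier bounds

### 4.1 Training loss

**Theorem 2.** Let $P$ be uniform on unit vectors $x_1,\dots,x_n$ with $|\langle x_i,x_j\rangle|\le1-\delta$ for $i\ne j$. Suppose that Assumption 1 holds and that $n,1/\delta\le m^{1/400}$. Then w.o.p. every admissible tuple has signs $\sigma^1,\dots,\sigma^K$ with
$$\max_{r<s}\mathrm{Dev}(\sigma^r\mathbf W^r,\sigma^s\mathbf W^s)\le m^{-1/400}.$$

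The proof is in Appendix C.1. Thus $m\ge C\max\{n,K,R,1/\delta,1/\epsilon\}^{400}$ suffices for error $\epsilon$. We have not optimized the exponent. It depends neither on the depth nor on the input dimension.

### 4.2 Population loss

The next result needs neither finitely many inputs nor separation. We state it for $P$ invariant under $x\mapsto-x$. A general $P$ can be replaced by its symmetrization, at the cost of a factor $\sqrt2$ in $\mathrm{Dev}$.

**Theorem 3.** Fix $L\ge3$, $K$, $R$ and $\epsilon>0$. There are $\epsilon'>0$ and $m_0$, not depending on $d_x$ or $P$, with the following property. If $m\ge m_0$ and $P$ is symmetric with $\lambda N(\lambda)\le\epsilon'$, then with probability at least $1-\epsilon$ every admissible tuple has signs with
$$\max_{r<s}\mathrm{Dev}(\sigma^r\mathbf W^r,\sigma^s\mathbf W^s)\le\epsilon .$$

**Corollary 1.** There is $C'=C'(L,d_y,K,R,\epsilon)$ such that the conclusion of Theorem 3 holds for every distribution on the unit sphere when $m\ge(2d_x)^{C'}$.

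Both are proved in Appendix C.2. When the spectrum of $T$ decays quickly, Theorem 3 gives a width that depends on $d_x$ only through the standing condition $d_x\le m$.

### 4.3 The single-basin form

Conjecture 1 of Entezari et al. (2022) asserts the following for all sufficiently large widths. There are a set $\mathcal S$, which contains the SGD solution with high probability, and a map $Q$ from $\mathcal S$ to permutations, such that $\mathrm{Bar}(Q(\mathbf W)\mathbf W,Q(\mathbf W')\mathbf W')\approx0$ for all $\mathbf W,\mathbf W'\in\mathcal S$.

**Theorem 4.** Let $L=2$, and let $\mathcal L$ be the cross-entropy on a fixed training set. Suppose that this set contains $p\ge9$ linearly independent inputs with distinct labels, and that $d_y\ge p+1$. There is $c>0$, depending only on the training set and $d_y$, such that the following holds for large $m$ and $R\le cm^{1/2-4/p}$.

Let $\mathbf V$ be standard Gaussian. Suppose that, with probability at least $1/2$, the trained weights lie in $\mathcal S$ and within distance $R$ of $\mathbf V$. Then every map $Q$ from $\mathcal S$ to permutations satisfies
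$$\sup_{\mathbf W,\mathbf W'\in\mathcal S}\mathrm{Bar}\big(Q(\mathbf W)\mathbf W,\,Q(\mathbf W')\mathbf W'\big)\ge cm^{1/2-4/p}.$$

The proof is in Appendix D. With ten classes we can take $p=9$, and the barrier is at least $cm^{1/18}$. The theorem covers SGD whenever the step sizes sum to $o(m^{1/18})$. In particular it covers every fixed schedule, however long.

## 5 Relations to existing work

Connectivity by curved or polygonal paths was studied by Freeman and Bruna (2017), Nguyen (2019) and Kuditipudi et al. (2019). Those paths use much more freedom than a permutation provides.

For straight lines, the closest works are Entezari et al. (2022) and Ferbach et al. (2024). Besides the result in Table 1, Ferbach et al. treat one hidden layer trained in the mean-field regime, and give better bounds when the weights are approximately low dimensional. They also give a lower bound on the width needed to align neurons. That bound does not restrict our permutations, which do not align neurons. Zhan et al. (2025) obtain a dimension-free rate for one hidden layer in a teacher–student model. We know of no earlier polynomial-width result for trained deep networks on general data.

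Ainsworth et al. (2023) give a hand-built pair of solutions that no permutation connects. Such an example does not contradict a conjecture about SGD solutions. Sharma et al. (2024) separate the forms of the conjecture and test simultaneous connectivity experimentally.

Our use of integral forms, layerwise kernels and the degree of freedom comes from Suzuki (2017), who builds on the kernel quadrature of Bach (2017). Selecting quadrature nodes by balancing signs is the idea of kernel thinning (Dwivedi and Mackey, 2024). We use the Gram–Schmidt walk of Bansal et al. (2019), with the augmentation of Harshaw et al. (2024). Lemma 1 follows the kernel recursion of Daniely et al. (2016), and Lemma 2 follows the perturbation argument of Allen-Zhu et al. (2019). Appendix D uses the change of variables that Minty (1962) introduced for monotone operators.

## 6 Conclusion and future work

In the lazy regime, the finite form of the permutation conjecture holds at polynomial width and the single-basin form fails. The width needed for the finite form is controlled by the degree of freedom of one layer.

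Our permutations cancel the barrier without matching features. A small barrier after an optimized permutation therefore does not, by itself, show that two networks have learned the same neurons. For the same reason, our results do not explain why weight matching succeeds in practice. It remains open to determine the best exponents and to treat networks that move far from their initialization.

## Appendix A. Estimates along the path

Let $|\mathbf W|=m^{-1/2}\max_\ell\|W_\ell\|_{\mathrm{op}}$. This norm is invariant under permutations of neurons. W.o.p. $|\mathbf V^r|\le3$ for all $r$. On that event, every rotation of two permuted admissible networks has norm at most $6$.

Induction over the layers shows that, if $|\mathbf W|,|\mathbf W'|\le10$, then at every input
$$\|h_\ell\|\le C,\qquad\|z_\ell\|\le C\sqrt m,\qquad\|z_\ell-z'_\ell\|\le C\sqrt m\,|\mathbf W-\mathbf W'|\le C\|\mathbf W-\mathbf W'\|.\tag{3}$$
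Let $\mathcal G$ be an equally spaced grid in $[0,\pi/2]$ that contains the endpoints and has spacing between $m^{-3/5}/2$ and $m^{-3/5}$.

We repeatedly use an *averaging principle*. Suppose that a nonnegative quantity, depending on an input or a pair of inputs, is at most $m^C$ when all $|\mathbf V^r|\le3$. Suppose also that it is at most $a$ w.o.p. for each fixed input. By Fubini's theorem and Markov's inequality, its $L_2$ norm is then at most $a+m^{-10}$ w.o.p.

### A.1 Convergence of the kernels

Put $\lambda_0=m^{-2/5}$ and $\hat{\mathsf k}^{rs}(\zeta,\zeta')=\frac1M\sum_b\Delta^{rs}_b(\zeta)\Delta^{rs}_b(\zeta')$. In the norms below, output indices are summed.

**Lemma 1.** W.o.p. the following holds for all admissible tuples, all $r<s$ and all $\theta,\theta'\in\mathcal G$.

1. $\|\Delta_b^{rs}(\theta)\|_P\le\Lambda^3$ for every $b$.
2. At $(\theta,\theta')$, the kernel $\hat{\mathsf k}^{rs}-\mathsf k$ has $L_2(P\times P)$ norm at most $\lambda_0$. On the diagonal $\zeta=\zeta'$, its $L_1(P)$ norm is at most $\lambda_0$.

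For one standard Gaussian network, the bounds of item 2 also hold w.o.p. for $\langle h_{L-1}(x),h_{L-1}(x')\rangle-\Gamma_{L-1}(0,\langle x,x'\rangle)$.

*Proof.* By the averaging principle and a union bound, we may fix $r,s,\zeta,\zeta'$.

**Step 1 (hidden layers at initialization).** Let $h_\ell$ be computed by $\cos\theta\,\mathbf V^r+\sin\theta\,\mathbf V^s$ at $x$. Let $h'_\ell$ be the corresponding vector for $(\theta',x')$.

Given the lower layers, the $m$ coordinate pairs of $(z_\ell,z'_\ell)$ are i.i.d. centered Gaussian. Their standard deviations are $s_1=\|h_{\ell-1}\|$ and $s_2=\|h'_{\ell-1}\|$, and their covariance is $v=\cos(\theta-\theta')\langle h_{\ell-1},h'_{\ell-1}\rangle$. The conditional mean of $\langle h_\ell,h'_\ell\rangle$ is $s_1s_2\kappa(v/(s_1s_2))$, which is Lipschitz near $s_1=s_2=1$. Bernstein's inequality and induction, including the case of equal arguments, give w.o.p.
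$$|\langle h_\ell,h_\ell'\rangle-\Gamma_\ell(\theta-\theta',\langle x,x'\rangle)|\le Cm^{-1/2}\log m.\tag{4}$$

**Step 2 (swap features at initialization).** Given the first $L-2$ layers, the initial swap features $\Delta_b^\circ$ are i.i.d. in $b$. By (4), up to an error $Cm^{-1/2}\log m$,
$$\mathrm E[G_{jl}(\zeta)G_{j'l'}(\zeta')]=\mathbf 1\{y=y'\}\,u\,\kappa(u\Gamma),\qquad u=\mathsf c\,\mathbf 1\{j=j'\}+\mathsf s\,\mathbf 1\{l=l'\}.$$
Summing the sixteen terms of $\mathrm E[\Delta_b^\circ(\zeta)\Delta_b^\circ(\zeta')]$ gives (2), with an error of the same order.

W.o.p. all readout weights and pre-activations involved are at most $\log m$ in absolute value. Hence $|\Delta_b^\circ|\le C\log^2m$. Truncation at this level and Hoeffding's inequality show that the empirical kernel of the $\Delta_b^\circ$ is within $Cm^{-1/2}\log^5m$ of $\mathsf k(\zeta,\zeta')$ w.o.p.

**Step 3 (training).** The terms $G_{jl}$ are the contributions of single neurons in the two networks that define $\bar f$. In each of these networks, training changes a readout row by at most $2R$ in Euclidean norm. By (3), it changes $z_{L-1}$ by at most $CR$. Therefore
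$$\Big(\sum_b|\Delta_b(\zeta)-\Delta_b^\circ(\zeta)|^2\Big)^{1/2}\le CR(R+\log m).$$
So $|\Delta_b|\le C\Lambda^2\log^2m$. By Cauchy–Schwarz, the empirical kernel changes by at most $C\Lambda^2m^{-1/2}\log^3m$. These bounds imply the claims for large $m$. ∎

Suppose that the kernels of two positive operators $\hat S,S$ differ as in item 2. Let $\Pi$ be an orthogonal projection of rank at most $d_y/\lambda$, and let $\Pi^\perp=I-\Pi$. Then
$$|\mathrm{Tr}[\Pi^\perp(\hat S-S)]|\le\lambda_0(1+\sqrt{\operatorname{rank}\Pi})\le Cm^{-1/3}.\tag{5}$$

### A.2 Regularity of the correction

**Lemma 2.** Let $\mathbf V$ be standard Gaussian, let $J$ be the derivative of $\mathbf W\mapsto f_{\mathbf W}$ at $\mathbf V$, and let $m^{-1/2}\le\omega\le1/4$. W.o.p. $\|J\mathbf E\|_P\le C\|\mathbf E\|$ for all $\mathbf E$, and
$$\|f_{\mathbf W'}-f_{\mathbf W}-J(\mathbf W'-\mathbf W)\|_P\le C\omega^{1/6}\|\mathbf W'-\mathbf W\|$$
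for all $\mathbf W,\mathbf W'$ with $|\mathbf W-\mathbf V|,|\mathbf W'-\mathbf V|\le20\omega$.

*Proof.* By the averaging principle, we may fix an input and an output $y$. Let $z^\circ_\ell,h^\circ_\ell$ belong to $\mathbf V$, and let $D_\ell=\mathrm{diag}\,\eta'(z_\ell^\circ)$. Set
$$u_L=e_y,\qquad v_\ell=m^{-1/2}V_{\ell+1}^\top u_{\ell+1},\qquad u_\ell=D_\ell v_\ell .$$
Then $(J\mathbf E)_y=\sum_\ell u_\ell^\top E_\ell h^\circ_{\ell-1}$ and $\|u_\ell\|\le C$. This proves the first claim.

Choose diagonal matrices $\tilde D_\ell$ with entries in $[0,\sqrt2]$ such that $\eta(z_\ell')-\eta(z_\ell)=\tilde D_\ell(z'_\ell-z_\ell)$. At coordinates where $z_\ell=z'_\ell$, take the entry of $D_\ell$. Put $\tilde u_L=e_y$ and $\tilde u_\ell=m^{-1/2}\tilde D_\ell W_{\ell+1}'^\top\tilde u_{\ell+1}$. Then, exactly,
$$(f_{\mathbf W'}-f_{\mathbf W})_y=\sum_\ell\tilde u_\ell^\top(W'_\ell-W_\ell)h_{\ell-1}.$$
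By (3), $\|h_\ell-h_\ell^\circ\|\le C\omega$. It remains to show that $\|\tilde u_\ell-u_\ell\|\le C\omega^{1/6}$.

The matrices $\tilde D_\ell$ and $D_\ell$ can differ at coordinate $j$ only if
$$|z^\circ_{\ell j}|\le|z_{\ell j}-z^\circ_{\ell j}|+|z'_{\ell j}-z^\circ_{\ell j}|.$$
By (4), the $z^\circ_{\ell j}$ are conditionally i.i.d. Gaussian with variance at least $1/4$, w.o.p. So w.o.p. at most $Cm\omega^{2/3}$ of them are smaller than $\omega^{2/3}$ in absolute value. By (3), the right side exceeds $\omega^{2/3}$ at no more than $Cm\omega^{2/3}$ coordinates.

Next, $v_\ell=m^{-1/2}A_\ell a$, where $a$ is row $y$ of $V_L$. The matrix $A_\ell$ is independent of $a$ and has operator norm at most $C$. Gaussian concentration gives $\|v_\ell\|_4\le Cm^{-1/4}$ w.o.p. By Hölder's inequality, $\|(\tilde D_\ell-D_\ell)v_\ell\|\le C\omega^{1/6}$. Hence
$$\|\tilde u_\ell-u_\ell\|\le C\|\tilde u_{\ell+1}-u_{\ell+1}\|+C\omega+C\omega^{1/6},$$
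and backward induction finishes the proof. ∎

**Remark 1.** The same formulas bound the gradient of $f_{\mathbf W}(x)$ by $C$ whenever $|\mathbf W|\le10$. The cross-entropy is Lipschitz. So, if $|\mathbf V|\le3$, SGD moves the weights by at most $C$ times the sum of its step sizes, as long as that bound is at most $\sqrt m$.

**Lemma 3.** There is a function $Y$ of the initial weights with $\Pr(Y>Ct)\le K^2e^{-t^2}+O(m^{-k})$ for all $t\ge1$ and all $k$, such that the following holds. For each $\omega\in[m^{-1/10},1/4]$, w.o.p., for all admissible tuples and all $r<s$,
$$\|g^{rs}(\theta)\|_P\le C(Y+R),\qquad\|g^{rs}(\theta)-g^{rs}(\theta')\|_P\le C(Y+R)\omega^{1/6}\quad\text{if }|\theta-\theta'|\le\omega .$$

*Proof.* Consider the first of the two networks that define $\bar f$. The second is treated identically, because $\mathbf V^{s*}$ is also standard Gaussian. Write its weights as $\mathbf V(\theta)+\mathbf E(\theta)$, where $\mathbf V(\theta)=\cos\theta\,\mathbf V^r+\sin\theta\,\mathbf V^s$. Put
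$$X(\theta)=f_{\mathbf V(\theta)},\qquad F(\theta)=f_{\mathbf V(\theta)+\mathbf E(\theta)}-X(\theta).$$

Condition on the hidden matrices, with operator norms at most $3\sqrt m$. Then $X$ is a centered Gaussian process. By (3), $\mathrm E\|X(0)\|_P^2\le C$ and $\mathrm E\|X(\theta)-X(\theta')\|_P^2\le C|\theta-\theta'|^2$. For consecutive grid points $\theta_j$, let
$$Y_0^2=\|X(0)\|_P^2+\sum_j\frac{\|X(\theta_{j+1})-X(\theta_j)\|_P^2}{\theta_{j+1}-\theta_j}.$$
This is the squared norm of a centered Gaussian vector, and its mean is at most $C$. So $\Pr(Y_0>Ct)\le e^{-t^2}$ for $t\ge1$. Let $Y$ be the maximum of $Y_0$ over all $r<s$ and both networks. Cauchy–Schwarz on the grid, and (3) between grid points, give
$$\|X(\theta)\|_P\le C(Y+1),\qquad\|X(\theta)-X(\theta')\|_P\le CY\sqrt\omega+Cm^{-1/10}.$$

By (3), $\|F(\theta)\|_P\le CR$. Take a grid point $\theta_0$ within $2\omega$ of both $\theta$ and $\theta'$, and apply Lemma 2 at the standard Gaussian point $\mathbf V(\theta_0)$. It gives $\|F(\theta)-J\mathbf E(\theta)\|_P\le CR\omega^{1/6}$, and the same bound at $\theta'$. Also $\|\mathbf E(\theta)-\mathbf E(\theta')\|\le2R\omega$. Thus $\|F(\theta)-F(\theta')\|_P\le CR\omega^{1/6}$.

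Finally, the norm and the Lipschitz constant of $f^\star$ are at most $C(Y+R)$. ∎

## Appendix B. Proof of Theorem 1

We use two published results.

**Proposition 1** (Bansal et al., 2019). Let $v_1,\dots,v_M$ be Euclidean vectors of norm at most one, and let $\bar\sigma\in[-1,1]^M$. There is a random $\sigma\in\{\pm1\}^M$ such that $Z=\sum_b(\sigma_b-\bar\sigma_b)v_b$ satisfies $\mathrm Ee^{\langle w,Z\rangle}\le e^{20\|w\|^2}$ for all $w$.

**Proposition 2** (Hsu et al., 2012). Suppose that $\mathrm Ee^{\langle w,Z\rangle}\le e^{s^2\|w\|^2/2}$ for all $w$, and let $F$ be a matrix. With probability at least $1-e^{-t}$,
$$\|FZ\|^2\le s^2\big(2\,\mathrm{Tr}[FF^*]+3t\|F\|_{\mathrm{op}}^2\big).$$

**Lemma 4 (Quadrature with signs).** For $j\le J$ and $b\le M$, let $u_b^j$ be vectors of norm at most $B$ in a Hilbert space. Put $S_j=\frac1M\sum_bu_b^j\otimes u_b^j$, and let $\lambda\ge JB^2/M$. For every $\bar\sigma\in[-1,1]^M$ there is $\sigma\in\{\pm1\}^M$ such that, for all $j$,
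$$\Big\|M^{-1/2}\sum_b(\sigma_b-\bar\sigma_b)u_b^j\Big\|^2\le C\lambda\big(N_{S_j}(\lambda)+\log2J\big).$$

*Proof.* All the vectors lie in a finite-dimensional subspace. Apply Proposition 1 to
$$v_b=2^{-1/2}\big(e_b,\ (u_b^j/\sqrt{\lambda M})_{j\le J}\big),$$
which has norm at most one. Put $\xi=\sigma-\bar\sigma$.

Fix $j$, write $S=S_j$, and let $U\xi=M^{-1/2}\sum_b\xi_bu_b^j$, so that $UU^*=S$. The vector $Z=(\xi,\lambda^{-1/2}U\xi)$ satisfies the hypothesis of Proposition 2 with $s^2=80$. We have $U\xi=FZ$ for
$$F(a,a')=\lambda(S+\lambda)^{-1}Ua+\sqrt\lambda\,S(S+\lambda)^{-1}a'.$$
Moreover $FF^*=\lambda S(S+\lambda)^{-1}$, which has trace $\lambda N_S(\lambda)$ and norm at most $\lambda$. Apply Proposition 2 with $t=\log2J$, and take a union bound over $j$. ∎

We now prove the theorem on the event of Lemma 1. Put $A=m^{1/6}$ and $B=\Lambda^3$.

**Step 1 (real weights).** Fix $r<s$ and omit these indices. Equip functions from $\mathcal G$ to $L_2(P;\mathbb R^{d_y})$ with the norm $\max_\theta\|\cdot\|_P$. Let $\mu$ lie in the dual unit ball, so that $\sum_\theta\|\mu(\theta)\|_P\le1$. Write $\mathsf k(\mu,\mu)$ for the quadratic form of the kernel. By Lemma 1,
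$$\mathsf k(\mu,\mu)\le\hat{\mathsf k}(\mu,\mu)+\lambda_0,\qquad\hat{\mathsf k}(\mu,\mu)=\frac1M\sum_b\langle\mu,\Delta_b\rangle^2\le\frac BM\sum_b|\langle\mu,\Delta_b\rangle|.$$
Using $\sqrt{a+\lambda_0}\le\sqrt{\lambda_0}+a/\sqrt{\lambda_0}$, we get
$$\langle\mu,\t g\rangle\le A\sqrt{\mathsf k(\mu,\mu)}\le A\sqrt{\lambda_0}+\frac{AB}{\sqrt{\lambda_0}}\cdot\frac1M\sum_b|\langle\mu,\Delta_b\rangle|,$$
where $\t g$ stands for $\tilde g^{rs}$. The last term is the support function of the compact convex set
$$\Big\{\frac1M\sum_b\beta_b\Delta_b:\ \|\beta\|_\infty\le AB/\sqrt{\lambda_0}\Big\}.$$
By the Hahn–Banach theorem, this set contains a point within $A\sqrt{\lambda_0}=m^{-1/30}$ of $\tilde g^{rs}$. Put $\gamma_b^{rs}=\sqrt m\,\beta_b/M$ for its coefficients. Then
$$\max_{\theta\in\mathcal G}\Big\|m^{-1/2}\sum_b\gamma_b^{rs}\Delta_b^{rs}(\theta)-g^{rs}(\theta)\Big\|_P\le\epsilon+m^{-1/30},\tag{6}$$
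and $\sum_{r<s}|\gamma_b^{rs}|\le3\Lambda^5m^{-2/15}<1$.

**Step 2 (the degree of freedom).** Let $\hat S=\frac1M\sum_b\Delta_b^{rs}(\theta)\otimes\Delta_b^{rs}(\theta)$, where $\theta\in\mathcal G$. At $\theta'=\theta$ we have $\mathsf c+\mathsf s=1$. So (2) shows that the limiting operator is dominated by $T\otimes I_{d_y}$.

Let $\Pi$ project on the eigenvectors of $T\otimes I_{d_y}$ with eigenvalue at least $\lambda$. If $0\preceq S\preceq\hat S$, then $\lambda S(S+\lambda)^{-1}$ is dominated both by $\lambda I$ and by $\hat S$. Write $\mu_i$ for the eigenvalues of $T$. By (5),
$$\lambda N_S(\lambda)\le\lambda\operatorname{rank}\Pi+\mathrm{Tr}[\Pi^\perp\hat S]\le d_y\sum_i\min\{\mu_i,\lambda\}+Cm^{-1/3}\le C\lambda N(\lambda)+Cm^{-1/3}.\tag{7}$$

**Step 3 (signs).** For each $b$, the formula
$$p_b(\sigma^1,\dots,\sigma^K)=2^{-K}\Big(1+\sum_{r<s}\gamma_b^{rs}\sigma^r\sigma^s\Big)$$
defines a strictly positive probability on $\{\pm1\}^K$. Under it, $\sigma^r\sigma^s$ has mean $\gamma_b^{rs}$.

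We fix the signs one network at a time. Let $e_b^{rs}(k)$ be the conditional mean of $\sigma^r\sigma^s$ under $p_b$, given the chosen values $\sigma_b^1,\dots,\sigma_b^k$. Thus $e_b^{rs}(0)=\gamma_b^{rs}$ and $e_b^{rs}(K)=\sigma_b^r\sigma_b^s$. Every function of one sign is affine, so
$$e_b^{rs}(k)-e_b^{rs}(k-1)=c_b^{rs}\,(\sigma_b^k-\bar\sigma_b^k),\qquad|c_b^{rs}|\le1.$$
Here $\bar\sigma_b^k$ is the conditional mean of the $k$-th sign. Both $\bar\sigma_b^k$ and $c_b^{rs}$ are determined by the earlier choices.

Choose $\sigma^k$ by Lemma 4, applied to the families $(c_b^{rs}\Delta_b^{rs}(\theta))_b$ with $r<s$ and $\theta\in\mathcal G$. There are $J\le5\Lambda^2m^{3/5}$ families, so $\lambda\ge JB^2/M$. Each family satisfies (7). Summing over $k$ gives
$$\Big\|m^{-1/2}\sum_b(\sigma_b^r\sigma_b^s-\gamma_b^{rs})\Delta_b^{rs}(\theta)\Big\|_P\le CK\sqrt{\lambda N(\lambda)}+CKm^{-1/20}\sqrt{\log m}.$$
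The last term is at most $Cm^{-1/30}$.

**Step 4 (all angles).** By (3), the rotated network and $f^\star$ are $C\sqrt m$-Lipschitz in $\theta$, whatever the signs. Passing from $\mathcal G$ to $[0,\pi/2]$ therefore costs $Cm^{-1/10}$. Combining Step 3 with (6) and (1) proves the theorem. ∎

## Appendix C. Approximating the correction in the RKHS

### C.1 Proof of Theorem 2

Take $\omega=\Lambda^{-18}$. By Lemma 3, w.o.p. every $g=g^{rs}$ satisfies
$$\|g(\theta)\|_P\le C\Lambda,\qquad\|g(\theta)-g(\theta')\|_P\le C\Lambda^{-2}(1+|\theta-\theta'|/\omega).\tag{8}$$
Extend $g$ by zero outside $[0,\pi/2]$. Since $g$ vanishes at the endpoints, (8) remains true.

Choose an even integer $q\in[\omega^{-2},\omega^{-2}+2]$, and put
$$\chi(\tau)=\Gamma_{L-2}(\tau,1)^q\cos^{q+1}\tau,\qquad Z=\int_{-\pi/2}^{\pi/2}\chi(\tau)\,\mathrm d\tau .$$
Since $\kappa(\rho)\ge\rho$, we have $\cos^{Lq}\tau\le\chi(\tau)\le e^{-q\tau^2/2}$ on this interval. In particular $Z\ge c\omega$. Define
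$$\tilde g(\theta,x,y)=\frac1Z\sum_{i=1}^n\int_0^{\pi/2}\mathsf k_q\big((\theta,x,y),(\theta',x_i,y)\big)\,g(\theta',x_i,y)\,\mathrm d\theta'.$$
At $x=x_j$ we split this expression into three parts.

*The main part* comes from $i=j$ and the term $(\mathsf c+\mathsf s)^{q+1}$. It equals $Z^{-1}\int\chi(\tau)g(\theta-\tau)\,\mathrm d\tau$. By (8), it is within $C\Lambda^{-2}$ of $g(\theta)$ in $\|\cdot\|_P$.

*The boundary part* comes from $i=j$ and the terms $\mathsf c^{q+1}$ and $\mathsf s^{q+1}$. We have $\mathsf c^{q+1}\le e^{-q\theta'^2/2}$ and $\|g(\theta')\|_P\le C\Lambda^{-2}(1+\theta'/\omega)$. So the first of these terms contributes at most $C\Lambda^{-2}$. The second is symmetric about $\pi/4$ to the first.

*The remaining part* comes from $i\ne j$. Convexity of $\kappa$ gives $\kappa(1-u)\le1-u/2$. By induction, $|\Gamma|\le1-2^{-L}\delta$ for distinct inputs. So this part is at most $Cn\Lambda\omega^{-1}\exp(-2^{-L}q\delta)$. This is smaller than $\Lambda^{-2}$ for large $m$, because $q\delta\ge\Lambda^{35}$.

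Thus $\max_\theta\|g(\theta)-\tilde g(\theta)\|_P\le C\Lambda^{-2}$.

The function $\tilde g$ is the integral of $\mathsf k_q$ against a signed measure of total variation at most $Cn\Lambda/\omega$. Since $\mathsf k_q(\zeta,\zeta)\le1$ and $\mathsf k\succeq\kappa_q\mathsf k_q$,
$$\|\tilde g\|_{\mathcal H}\le Cq^{5/4}n\Lambda/\omega\le C\Lambda^{65}\le m^{1/6}.$$
Finally, $N(\lambda)\le n$. Theorem 1 bounds the deviation by
$$C\Lambda^{-2}+C\Lambda^{3/2}m^{-1/20}+Cm^{-1/30},$$
which is at most $\Lambda^{-1}$ for large $m$. ∎

### C.2 Proofs of Theorem 3 and Corollary 1

We need the convergence of the tangent kernel, in the following qualitative form.

**Proposition 3** (Arora et al., 2019, Theorem 3.1). For one output of a standard Gaussian network, $\langle\nabla_{\mathbf W}f(x),\nabla_{\mathbf W}f(x')\rangle$ converges in probability as $m\to\infty$, uniformly in the fixed unit vectors $x,x'$ and in $d_x$. With $\rho=\langle x,x'\rangle$, the limit is
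$$\mathsf n(\rho)=\sum_{\ell=1}^L\Gamma_{\ell-1}(0,\rho)\prod_{j=\ell}^{L-1}\kappa'(\Gamma_{j-1}(0,\rho)).$$

Both $\mathsf n(\rho)$ and $\Gamma_{L-1}(0,\rho)=\sum_ic_i\rho^i$ are power series with nonnegative summable coefficients. For $L\ge3$, every $c_i$ is positive. Indeed, $\kappa\circ\kappa$ dominates $\kappa_q(1/\pi+\rho/2)^q$ coefficientwise for every even $q$, and a further composition with $\kappa$ keeps at least half of each coefficient.

Let $T_k$ be the operator with kernel $\sum_{i\le k}c_i\rho^i$. Let $t_k$ be the sum of the coefficients of degree above $k$ in both series, so that $t_k\to0$. Let $\Pi$ project on the eigenfunctions of $T_k$ with eigenvalue at least $\lambda$, applied to each output separately.

**Step 1 (finitely many angles).** By Lemma 3, we can choose $G$ and an integer $H$, independent of $m$ and $P$, so that the following holds with probability at least $1-\epsilon/3$ for large $m$. Every $g=g^{rs}$ satisfies
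$$\|g(\theta)\|_P\le G,\qquad\Big\|g(\theta)-\sum_{j=1}^{H-1}\varphi_j(\theta)g(\theta_j)\Big\|_P\le\epsilon .$$
Here $\theta_j=j\pi/(2H)$, and the $\varphi_j$ are the piecewise linear hat functions at these points.

**Step 2 (polynomials in the input).** Each $g(\theta_j)$ is a combination, with bounded coefficients, of four functions $f_{\mathbf V+\mathbf E}$. In each of them, $\mathbf V$ is standard Gaussian and $\|\mathbf E\|\le2R$. Lemma 2 with $\omega=m^{-1/4}$ gives
$$f_{\mathbf V+\mathbf E}=f_{\mathbf V}+J\mathbf E+o(1)$$
in $\|\cdot\|_P$, uniformly in $\mathbf E$.

Average over the readout weights and apply Lemma 1 and (5). Since $T_k\preceq T$, we get w.o.p.
$$\mathrm E\big[\|\Pi^\perp f_{\mathbf V}\|_P^2\,\big|\,\text{hidden layers}\big]\le C\big(\lambda N(\lambda)+t_k+m^{-1/3}\big).$$

For each output, $JJ^*$ is the operator of the empirical tangent kernel. That kernel is bounded when $|\mathbf V|\le3$. So, by Proposition 3, $JJ^*$ converges in probability and in operator norm to the operator of $\mathsf n$. The latter is dominated by $C_kT_k+t_kI$, where $C_k$ depends only on $k$ and $L$. Hence, uniformly in $\mathbf E$,
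$$\|\Pi^\perp J\mathbf E\|_P^2\le CR^2\big(C_k\lambda+t_k+o_p(1)\big).$$

Now choose $k$ large, then $\epsilon'$ small, and then $m_0$ large. By Markov's inequality, with probability at least $1-\epsilon/3$ we have $\|\Pi^\perp g^{rs}(\theta_j)\|_P\le\epsilon$ for all $j$, all $r<s$ and all admissible tuples.

The function $\psi_j=\Pi g(\theta_j)$ has norm at most $G/\sqrt\lambda$ in the RKHS of $T_k$. So $\psi_j=\sum_{i\le k}\psi_{ji}$, where $\psi_{ji}$ has norm at most $G/\sqrt\lambda$ in the RKHS of $\mathbf 1\{y=y'\}\rho^i$. Let $\psi_j^+$ and $\psi_j^-$ be the sums over even and odd $i$. Since $P$ is symmetric, $\|\psi_j^\pm\|_P\le G$.

**Step 3 (polynomials in the angle).** Let $\mathcal P_e$ be the span of the functions $\cos^a\theta\sin^b\theta$ with $a,b\ge1$ and $a+b=e$. Then $\mathcal P_e\subset\mathcal P_{e+2}$. By the Stone–Weierstrass theorem, the union over even $e$ is dense among continuous functions that vanish at the endpoints. Multiplying by $\cos\theta+\sin\theta$ gives the same conclusion for odd $e$.

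Since $L\ge3$, the recursion for $\Gamma_\ell$ gives, in the order of positive semidefinite kernels,
$$\Gamma\succeq\frac1\pi+2^{-(L-2)}(\mathsf c+\mathsf s)^{L-2}\rho .$$
Let $q\ge k$ be even, let $i\le k$, and put $e(i)=q+1+(L-2)i$. By the Schur product theorem, $\mathsf k$ dominates a positive multiple of
$$\mathbf 1\{y=y'\}\,\rho^i\,\mathsf c^a\mathsf s^b\qquad\text{whenever }a,b\ge1\text{ and }a+b=e(i).$$
The multiple depends only on $q$ and $L$. Therefore, for every $\varphi\in\mathcal P_{e(i)}$,
$$\|\varphi\,\psi_{ji}\|_{\mathcal H}\le C(\varphi,q)\,G/\sqrt\lambda .$$

The parity of $e(i)$ depends only on the parity of $i$. So, for a large enough fixed $q$, we can choose $\varphi_j^+$ and $\varphi_j^-$ uniformly within $\epsilon/(GH)$ of $\varphi_j$, with $\varphi_j^+\in\mathcal P_{e(i)}$ for all even $i\le k$ and $\varphi_j^-\in\mathcal P_{e(i)}$ for all odd $i\le k$. Put
$$\tilde g=\sum_j(\varphi_j^+\psi_j^++\varphi_j^-\psi_j^-).$$
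Then $\max_\theta\|g(\theta)-\tilde g(\theta)\|_P\le4\epsilon$. Also $\|\tilde g\|_{\mathcal H}=O(m^{1/20})$, with a constant independent of $d_x$ and $P$. This is at most $m^{1/6}$ for large $m$.

Decrease $\epsilon'$ if necessary, so that $CK\sqrt{\epsilon'}\le\epsilon$. Theorem 1 then bounds the deviation by $6\epsilon$. Rescaling $\epsilon$ proves Theorem 3. ∎

For Corollary 1, symmetrize $P$. The operator $T_k$ has rank at most $(d_x+1)^k$, and $T-T_k$ has trace at most $t_k$. Hence
$$\lambda N(\lambda)\le m^{-1/10}(d_x+1)^k+t_k .$$
Choose $k$ with $t_k\le\epsilon'/2$, and then choose $C'$ large. ∎

## Appendix D. Proof of Theorem 4

In this appendix, constants may depend on the training set. Let $x_1,\dots,x_p$ be the linearly independent inputs, with labels $1,\dots,p$. Write $w_j$ for the rows of the first initial matrix and $a_{yj}$ for the entries of the second. Put
$$u_{ij}=a_{ij}-a_{p+1,j},\qquad v_{ij}=\langle w_j,x_i\rangle\qquad(i\le p,\ j\le m).$$
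The cross-entropy is nonnegative, and at $x_i$ it is at least output $p+1$ minus output $i$. With $n$ the sample size, every weight vector therefore satisfies
$$n\mathcal L\ge-\sqrt{2/m}\sum_{i,j}u_{ij}\max\{v_{ij},0\}.\tag{9}$$
Let $\beta\ge0$ be the supremum in the theorem. We may assume that it is finite.

**Step 1 (a large set with one permutation).** Let $\mathcal A$ be the set of initial weights $\mathbf V$ with the following properties:

- some $\mathbf W(\mathbf V)\in\mathcal S$ lies within distance $R$ of $\mathbf V$;
- $|\mathbf V|\le3$, and all outputs on the training set have norm at most $\log m$;
- the set $D=\{(i,j):v_{ij}>0\}$ has at least $pm/2-m^{2/3}$ elements.

The last two properties hold with probability tending to one. So $\mathcal A$ has outer Gaussian measure at least $1/4$ for large $m$.

There are $m!$ permutations and at most $2^{pm}$ possible sets $D$. Hence there is a subset $\mathcal A'\subset\mathcal A$ of outer measure at least $(Cm)^{-m}$ on which both $D$ and $Q(\mathbf W(\mathbf V))$ are constant. Put $N_0=|D|$. From now on, $u$ and $v$ denote vectors in $\mathbb R^D$.

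**Step 2 (small barriers force a quadratic inequality).** Take $\mathbf V,\mathbf V'\in\mathcal A'$. Their trained weights receive the same permutation, so the barrier between the unpermuted trained weights is at most $\beta$. By (3), moving the weights by $R$ changes the loss by at most $CR$. It follows that
$$\mathcal L\big((\mathbf V+\mathbf V')/2\big)\le\beta+C(R+\log m).$$

The midpoint has the same set $D$ of active pairs, and
$$\Big\langle\frac{u+u'}2,\frac{v+v'}2\Big\rangle=\frac{\langle u,v\rangle+\langle u',v'\rangle}2-\frac14\langle u-u',v-v'\rangle .$$
The output bound gives $|\langle u,v\rangle|,|\langle u',v'\rangle|\le C\sqrt m\log m$. Applying (9) at the midpoint, we obtain
$$\langle u-u',v-v'\rangle\le E,\qquad E:=C\sqrt m\,(\beta+R+\log m).$$
In the variables $\xi=u+v$ and $\nu=u-v$, this reads
$$\|\xi-\xi'\|^2\le\|\nu-\nu'\|^2+4E.\tag{10}$$

**Step 3 (volume).** We claim that $E\ge cm^{1-4/p}$. This is clear if $E\ge m$, so suppose that $E<m$.

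On $\mathcal A'$ we have $\|\nu\|\le C\sqrt m$. Cover this ball by $(C\sqrt{m/E})^{N_0}$ balls of radius $\sqrt E$. By (10), the points of $\mathcal A'$ whose $\nu$ lies in one such ball have their $\xi$ in a single ball of radius $\sqrt{8E}$. Since $m\le N_0\le pm$, the image of $\mathcal A'$ under $(\xi,\nu)$ lies in a set of volume at most
$$(C\sqrt{m/E})^{N_0}\,(C\sqrt{E/m})^{2N_0}=(C'\sqrt{E/m})^{N_0}.$$

For the fixed set $D$, the vector $(\xi,\nu)$ is Gaussian. Its covariance is at least $cI$, because the inputs $x_1,\dots,x_p$ are linearly independent. Its density is therefore at most $C^{N_0}$. Comparing with Step 1,
$$(C\sqrt{E/m})^{N_0}\ge(Cm)^{-m}.$$
Thus $E\ge cm^{1-2m/N_0}$. Since $2m/N_0\le4/p+O(m^{-1/3})$, the claim follows.

We conclude that $\beta+R+\log m\ge cm^{1/2-4/p}$. The exponent is positive for $p\ge9$, so a sufficiently small constant in the bound on $R$ gives the theorem. ∎
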